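\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\mf}{\mathcal{M}(E)}
\newcommand{\mfo}{\mathcal{M}^{0}(E)}
\newcommand{\Bb}{\mathcal{B}_{b}(E)}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tphi}{\widetilde{\varphi}}
\newcommand{\hf}{\widehat{f}}
\newcommand{\oX}{\overline{X}}
\newcommand{\Wi}{W^{\varphi}_{\infty}}
\newcommand{\dto}{\stackrel{d}{\to}}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks

\title{\bf A short proof of the fluctuation theorems for supercritical
non-local branching superprocesses}
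\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a superprocess with a non-local branching mechanism and finite second
moments, whose mean semigroup has a Perron--Frobenius eigentriplet
$(\lambda,\varphi,\tphi)$ with $\lambda>0$. T.~Yang proved a functional central
limit theorem for the martingale
$W^{\varphi}_{t}=\e^{-\lambda t}\langle\varphi,X_{t}\rangle$, and described the
error $\e^{-\lambda t}\langle f,X_{t}\rangle-\langle f,\tphi\rangle\Wi$ in the
small, critical and large branching cases.

We give a short proof of both theorems. Every Gaussian limit comes from one
estimate: a sum of martingale increments of $X$ at late times is close in law to
$\sqrt{v\Wi}\,N$, where $N$ is standard normal and $v$ is the variance of the same
sum for the process started from $\tphi$. The estimate follows from a telescoping
product, without stochastic calculus or a martingale central limit theorem. The
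proof also removes the fine continuity assumption on the branching mechanism and,
in the critical case, the assumptions of a finite fourth moment and of a positive
probability of extinction.
\end{abstract}

\section{Introduction}\label{sec1}

A superprocess models a population of very many, very light individuals that move
and reproduce independently. The branching is called non-local when offspring may
be born away from their parent, as happens in multitype and other structured
populations. We refer to \cite{Li} for the general theory.

Let $X$ be such a process, and suppose that its mean semigroup has a dominant
eigenvalue $\lambda>0$, with eigenfunction $\varphi$ and eigenmeasure $\tphi$. Let
$\Wi$ be the limit of the martingale
$W^{\varphi}_{t}=\e^{-\lambda t}\langle\varphi,X_{t}\rangle$. When second moments
are finite, the law of large numbers says that
\begin{equation}\label{eq:error}
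\mathcal{E}_{t}(f):=\e^{-\lambda t}\langle f,X_{t}\rangle-\langle f,\tphi\rangle\Wi
\end{equation}
tends to $0$ for every bounded measurable $f$. This paper concerns the size and the
limit law of this error.

For particle systems, the answer depends on how the decay rate of the mean of the
error compares with $\lambda/2$. This goes back to \cite{KS,Ath} for finitely many
types; see \cite{AK,Janson} for proofs by martingale central limit theorems,
\cite{RSZ14} for spatial models, and \cite{CZ,DH} for non-local branching. For
superprocesses with local branching, the same three regimes were obtained in
\cite{M,RSZ15,RSZ17}. Multitype continuous-state branching processes were treated
in \cite{BPP} under a fourth moment condition. The general non-local case is due to
Yang \cite{Y25}, whose theorems we reprove here.

The proof in \cite{Y25} handles the cases one at a time. It uses the stochastic
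integral representation of \cite{PY} for the law of large numbers and for
tightness, an induction on the number of time points for the finite dimensional
distributions, and separate double limits in the small and critical cases. In the
critical case it has to control the tails of the L\'evy measure of $X_{t}$ for
large $t$, and this is where an extinction hypothesis and a fourth moment enter.
The later paper \cite{Y26} on occupation times uses the same representation
together with a stable martingale limit theorem, and again assumes a fourth moment
in the critical case.

We instead cut the fluctuation into martingale increments over intervals of fixed
length. The conditional characteristic function of one increment is the exponential
of a linear functional of $X$. By a law of large numbers that is uniform in the
test function, it is close to $\exp\{-v_{k}W^{\varphi}_{t_{0}}/2\}$, where $v_{k}$
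is a constant and $t_{0}$ is the time at which the \emph{first} increment starts.
These approximations are all known at time $t_{0}$ and lie in $[0,1]$, so their
errors simply add up. The L\'evy measure of $X$ is needed only at finitely many
fixed times, and dominated convergence takes care of its tails. The resulting
estimate, Proposition \ref{prop:key}, is applied as follows.
\begin{itemize}
\item The increments after time $t$ give the finite dimensional limits of the
martingale tails. Tightness then follows from Doob's inequality.
\item The increments after time about $\sqrt{t}$ give both the small and the
critical case.
\item The $L^{2}$ limit in the large case needs only the second moment formula.
\end{itemize}

Several ingredients are borrowed. The decomposition into increments over unit
intervals, which are then treated as asymptotically independent, comes from the
work of Marks and Mi{\l}o\'s \cite{MM} and of Ren, Song, Sun and Zhao \cite{RSSZ}
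on stable limits for Ornstein--Uhlenbeck models. The use of the L\'evy--Khintchine
formula for $X$ follows \cite{Y25}. The telescoping product is a form of
Lindeberg's replacement argument \cite{Lin}. The principle that tightness of
martingales can be read off from their finite dimensional limits is due to Loynes
\cite{Loy} and Aldous \cite{Ald}; we prove the case we need. No result of
\cite{Y25} or \cite{Y26} is used.

The rest of this section describes the model and states the theorems. Section
\ref{sec2} contains the law of large numbers and the key estimate. Theorem
\ref{thm:fclt} is proved in Section \ref{sec3}, and Theorem \ref{thm:main} in
Section \ref{sec4}.

\medskip

\textbf{Notation:} $E$ is a Luzin space, $\Bb$ is the space of bounded real Borel
functions on $E$, and $\|\cdot\|$ is the supremum norm. Uniform convergence on $E$
is written $\rightrightarrows$. The set of finite Borel measures on $E$, with the
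weak topology, is $\mf$. We put $\mfo:=\mf\setminus\{0\}$ and
$\langle f,\mu\rangle:=\int f\,\ud\mu$. The symbol $\pp_{\mu}$ stands for both
probability and expectation, and $\mathcal{D}[0,+\infty)$ is the Skorokhod space.
Throughout, $N$ is a standard normal variable independent of $\Wi$. The letter $c$
denotes a finite constant that may change from line to line and does not depend on
time.

\subsection{Non-local branching superprocess}\label{sec1.1}

Let $(P_{t})_{t\ge0}$ be the semigroup of a Borel right process in $E$. For
$f\ge0$ let
\begin{align*}
\psi(x,f):={}&a(x)f(x)+b(x)f(x)^{2}-\int_{E}f(y)\eta(x,\ud y)\\
&+\int_{\mfo}\big(\e^{-\langle f,\nu\rangle}-1+\nu(\{x\})f(x)\big)H(x,\ud\nu).
\end{align*}
Here $a,b\in\Bb$ with $b\ge0$, and both $\eta(x,\ud y)$ and
$\big(\langle1,\nu\rangle\wedge\langle1,\nu\rangle^{2}+\nu(E\setminus\{x\})\big)
H(x,\ud\nu)$ are bounded kernels. The $(P_{t},\psi)$-superprocess is the
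$\mf$-valued Markov process $X$ with
\[
\pp_{\mu}\big[\e^{-\langle f,X_{t}\rangle}\big]=\e^{-\langle V_{t}f,\mu\rangle},
\qquad 0\le f\in\Bb,\ \mu\in\mf,
\]
where $V_{t}f$ is the unique locally bounded nonnegative solution of
$V_{t}f=P_{t}f-\int_{0}^{t}P_{s}[\psi(\cdot,V_{t-s}f)]\,\ud s$. We write
$(\F_{t})_{t\ge0}$ for its filtration. As in \cite{Y25}, $X$ is taken with
c\`adl\`ag paths. This matters only for the last assertion of Theorem
\ref{thm:fclt}.

We use three standard facts about $X$. The first is the canonical representation
\cite[Theorems 1.36 and 2.4]{Li}: there are bounded kernels $\Lambda_{t}(x,\ud y)$
and $(1\wedge\langle1,\nu\rangle)L_{t}(x,\ud\nu)$ such that
\begin{equation}\label{eq:canonical}
V_{t}f(x)=\int_{E}f(y)\Lambda_{t}(x,\ud y)
+\int_{\mfo}\big(1-\e^{-\langle f,\nu\rangle}\big)L_{t}(x,\ud\nu).
\end{equation}
The second is the first moment formula \cite[Proposition 2.27]{Li}: there are a
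semigroup of kernels $(T_{t})_{t\ge0}$ and a constant $c_{0}$ such that
\begin{equation}\label{eq:mean}
\pp_{\mu}[\langle f,X_{t}\rangle]=\langle T_{t}f,\mu\rangle
\quad\mbox{and}\quad\|T_{t}f\|\le\e^{c_{0}t}\|f\|,\qquad f\in\Bb.
\end{equation}
The third is the variance formula \eqref{eq:var} below.

\subsection{Assumptions and main results}\label{sec1.2}

The following two assumptions are in force everywhere.

\begin{assumption}\label{AS1}
There are $\lambda>0$, a strictly positive $\varphi\in\Bb$ and $\tphi\in\mf$ with
$\langle\varphi,\tphi\rangle=1$ such that $T_{t}\varphi=\e^{\lambda t}\varphi$ and
$\langle T_{t}f,\tphi\rangle=\e^{\lambda t}\langle f,\tphi\rangle$ for all $t\ge0$
and $f\in\Bb$. Moreover,
\[
\triangle_{t}:=\sup_{\|f\|\le1}
\big\|\e^{-\lambda t}T_{t}f-\langle f,\tphi\rangle\varphi\big\|\to0
\quad\mbox{as }t\to+\infty.
\]
\end{assumption}

\begin{assumption}\label{AS2}
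$\sup_{x\in E}\int_{\mfo}\langle1,\nu\rangle^{2}H(x,\ud\nu)<+\infty$.
\end{assumption}

Assumption \ref{AS1} is the Perron--Frobenius condition of \cite{Y26}. It is
implied by the one in \cite{Y25}, where the difference is divided by the bounded
function $\varphi$ before the supremum is taken. Assumption \ref{AS2} is the second
moment condition of \cite{Y25}. The remaining standing assumption of that paper,
that the branching mechanism preserves fine continuity, is not imposed.

For $f\in\Bb$ put
\[
\vartheta[f](x):=2b(x)f(x)^{2}+\int_{\mfo}\langle f,\nu\rangle^{2}H(x,\ud\nu),
\qquad\varrho_{f}^{2}:=\langle\vartheta[f],\tphi\rangle,
\qquad\hf:=f-\langle f,\tphi\rangle\varphi.
\]
By Assumption \ref{AS2}, $\|\vartheta[f]-\vartheta[g]\|\le c\|f-g\|\,\|f+g\|$. In
particular $\|\vartheta[f]\|\le c\|f\|^{2}$. By \cite[Proposition 2.38]{Li},
\begin{equation}\label{eq:var}
\Var_{\mu}[\langle f,X_{t}\rangle]
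=\int_{0}^{t}\langle T_{t-u}\vartheta[T_{u}f],\mu\rangle\,\ud u.
\end{equation}

Suppose that $g\in\Bb$ satisfies
\begin{equation}\label{eq:eigen}
T_{t}g=\e^{(\lambda-\epsilon)t}g\quad\mbox{for all }t\ge0,
\qquad\mbox{where }0\le\epsilon<\lambda/2.
\end{equation}
The main example is $g=\varphi$ with $\epsilon=0$. We then write
\[
\alpha:=\frac{\lambda}{2}-\epsilon,\qquad
\sigma_{g}^{2}:=\frac{\varrho_{g}^{2}}{\lambda-2\epsilon},\qquad
W^{g}_{t}:=\e^{-(\lambda-\epsilon)t}\langle g,X_{t}\rangle.
\]
Lemma \ref{lem:mart} shows that $W^{g}$ is a martingale bounded in
$L^{2}(\pp_{\mu})$ for every $\mu\in\mf$. Its limit is denoted by $W^{g}_{\infty}$.
Recall $\mathcal{E}_{t}(f)$ from \eqref{eq:error}.

\begin{theorem}[Law of large numbers]\label{thm:lln}
There is $\kappa\in(0,\lambda/2)$ such that for every $\mu\in\mf$,
\[
\pp_{\mu}\big[\mathcal{E}_{t}(f)^{2}\big]\le c\|f\|^{2}\e^{-2\kappa t},
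\qquad t\ge0,\ f\in\Bb,
\]
where $c$ does not depend on $f$. Hence $\mathcal{E}_{t}(f)\to0$ in
$L^{2}(\pp_{\mu})$, and $\pp_{\mu}$-a.s.\ along every lattice $h\mathbb{N}$, $h>0$.
\end{theorem}

\begin{theorem}[Martingale functional central limit theorem]\label{thm:fclt}
Let $\mu\in\mf$, let $g$ satisfy \eqref{eq:eigen}, and put
\[
Y^{t}_{s}:=\e^{\alpha(t+s)}\big(W^{g}_{t+s}-W^{g}_{\infty}\big),\qquad s,t\ge0.
\]
Let $G$ be a continuous centered Gaussian process, independent of $\Wi$, with
$\mathrm{Cov}(G_{s},G_{s'})=\e^{-\alpha|s-s'|}$. Under $\pp_{\mu}$, as
$t\to+\infty$, the finite dimensional distributions of
$Y^{t}=(Y^{t}_{s})_{s\ge0}$ converge to those of $\sigma_{g}\sqrt{\Wi}\,G$. If
$W^{g}$ has c\`adl\`ag paths, in particular if $g$ is continuous, then
\[
Y^{t}\dto\sigma_{g}\sqrt{\Wi}\,G\quad\mbox{in }\mathcal{D}[0,+\infty).
\]
\end{theorem}

To state the result for general test functions, define as in \cite{Y25}
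\[
\epsilon(f):=-\limsup_{t\to+\infty}\frac1t\log\sup_{x\in E}
\big|\varphi(x)^{-1}\e^{-\lambda t}T_{t}f(x)-\langle f,\tphi\rangle\big|.
\]
We also consider the condition that, for some $\epsilon\in[0,\lambda/2]$, $r\ge0$
and $f^{*}\in\Bb$,
\begin{equation}\label{eq:profile}
\frac{\e^{\epsilon t}}{t^{r}}
\big(\e^{-\lambda t}T_{t}f-\langle f,\tphi\rangle\varphi\big)
\rightrightarrows f^{*}\quad\mbox{as }t\to+\infty.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\mu\in\mf$ and $f\in\Bb$. The following hold under $\pp_{\mu}$ as
$t\to+\infty$.
\begin{description}
\item{(i)} If $\epsilon(f)>\lambda/2$, then
$\e^{\lambda t/2}\mathcal{E}_{t}(f)\dto\rho_{f}\sqrt{\Wi}\,N$, where
\[
\rho_{f}^{2}:=\int_{0}^{+\infty}\e^{-\lambda s}
\langle\vartheta[T_{s}\hf\,],\tphi\rangle\,\ud s
+\langle f,\tphi\rangle^{2}\sigma_{\varphi}^{2}<+\infty.
\]
\item{(ii)} If \eqref{eq:profile} holds with $\epsilon=\lambda/2$, then
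\[
\frac{\e^{\lambda t/2}}{t^{r+1/2}}\,\mathcal{E}_{t}(f)
\dto\frac{\varrho_{f^{*}}}{\sqrt{1+2r}}\sqrt{\Wi}\,N
\quad\mbox{and}\quad
\frac{\e^{-\lambda t/2}}{\sqrt{t}}\langle f^{*},X_{t}\rangle
\dto\varrho_{f^{*}}\sqrt{\Wi}\,N.
\]
\item{(iii)} If \eqref{eq:profile} holds with $\epsilon<\lambda/2$, then
$W^{f^{*}}_{t}=\e^{-(\lambda-\epsilon)t}\langle f^{*},X_{t}\rangle$ is an
$L^{2}(\pp_{\mu})$-bounded martingale, and
\[
\frac{\e^{\epsilon t}}{t^{r}}\,\mathcal{E}_{t}(f)\to W^{f^{*}}_{\infty}
\quad\mbox{in }L^{2}(\pp_{\mu}).
\]
The limit is non-degenerate if $\mu\ne0$ and $\varrho_{f^{*}}^{2}>0$. Moreover,
\[
\e^{(\lambda/2-\epsilon)t}\big(W^{f^{*}}_{t}-W^{f^{*}}_{\infty}\big)
\dto\frac{\varrho_{f^{*}}}{\sqrt{\lambda-2\epsilon}}\sqrt{\Wi}\,N.
\]
\end{description}
\end{theorem}

\begin{remark}
Theorems \ref{thm:lln}, \ref{thm:fclt} and \ref{thm:main} contain Theorems 1.4, 1.5
and 1.7 of \cite{Y25}, respectively. There, the last two are stated for
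$\mu=\delta_{x}$, and the functional limit theorem for $g=\varphi$. Part (ii) is
proved in \cite{Y25} assuming that $X$ dies out in finite time with positive
probability and, when $r>0$, that $\langle1,\nu\rangle^{4}H(x,\ud\nu)$ is a bounded
kernel.
\end{remark}

\section{Preliminaries}\label{sec2}

From now on $\mu\in\mf$ is fixed, and constants may depend on it. As $\mu$ is
arbitrary, everything below also applies to the process started from $\tphi$.

\subsection{Martingale increments of linear functionals}

The convergence in Assumption \ref{AS1} is automatically exponential.

\begin{lemma}\label{lem:gap}
There is $\kappa\in(0,\lambda/2)$ such that for all $t\ge0$ and $f\in\Bb$,
\[
\|T_{t}\hf\,\|\le c\e^{(\lambda-\kappa)t}\|f\|
\quad\mbox{and}\quad\|T_{t}f\|\le c\e^{\lambda t}\|f\|.
\]
\end{lemma}

\begin{proof}
The operator $Q_{t}f:=\e^{-\lambda t}T_{t}\hf$ has norm $\triangle_{t}$. Since
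$\langle Q_{t}f,\tphi\rangle=0$, we have $Q_{s}Q_{t}=Q_{s+t}$, so
$\triangle_{s+t}\le\triangle_{s}\triangle_{t}$. As $\triangle_{t}$ is locally
bounded by \eqref{eq:mean} and tends to $0$, it decays exponentially. This is the
first bound. The second follows from
$T_{t}f=T_{t}\hf+\e^{\lambda t}\langle f,\tphi\rangle\varphi$.
\end{proof}

Put $U_{t}:=\e^{-\lambda t/2}T_{t}$ and $\oX_{t}:=\e^{-\lambda t/2}X_{t}$. For
$0\le s\le t$ and $f\in\Bb$ define the increment
\[
D_{s,t}(f):=\langle f,\oX_{t}\rangle-\langle U_{t-s}f,\oX_{s}\rangle.
\]
It is $\F_{t}$-measurable and, by \eqref{eq:mean} and the Markov property, centered
given $\F_{s}$. Increments over non-overlapping intervals are therefore orthogonal.
Conditioning on $\F_{s}$ and using \eqref{eq:var}, \eqref{eq:mean} and Lemma
\ref{lem:gap}, we get\footnote{The function $u\mapsto\|U_{u}f\|$ is measurable,
because $\e^{-c_{0}u}\|T_{u}f\|$ is non-increasing in $u$.}
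\begin{equation}\label{eq:D}
\pp_{\mu}\big[D_{s,t}(f)^{2}\big]
=\int_{0}^{t-s}\e^{-\lambda(t-u)}\langle T_{t-u}\vartheta[U_{u}f],\mu\rangle\,\ud u
\le c\int_{0}^{t-s}\|U_{u}f\|^{2}\,\ud u.
\end{equation}
We record two special cases. Taking $\mu=\tphi$ gives
\begin{equation}\label{eq:Dstat}
\pp_{\tphi}\big[D_{s,t}(f)^{2}\big]
=\int_{0}^{t-s}\langle\vartheta[U_{u}f],\tphi\rangle\,\ud u,
\end{equation}
and taking $s=0$ gives
\begin{equation}\label{eq:L2}
\pp_{\mu}\big[\langle f,\oX_{t}\rangle^{2}\big]
\le c\Big(\|U_{t}f\|^{2}+\int_{0}^{t}\|U_{u}f\|^{2}\,\ud u\Big).
\end{equation}
The constants in \eqref{eq:D} and \eqref{eq:L2} do not depend on $f$.

\subsection{First order asymptotic behaviour}

\begin{lemma}\label{lem:mart}
Let $g$ satisfy \eqref{eq:eigen}. Then $W^{g}$ is an $L^{2}(\pp_{\mu})$-bounded
martingale, and
\begin{equation}\label{eq:tail}
\pp_{\mu}\big[(W^{g}_{\infty}-W^{g}_{s})^{2}\big]
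=\int_{s}^{+\infty}\e^{-2\alpha u}\,\e^{-\lambda u}
\langle T_{u}\vartheta[g],\mu\rangle\,\ud u\le c\e^{-2\alpha s}.
\end{equation}
For $\mu=\tphi$ the integral equals $\sigma_{g}^{2}\e^{-2\alpha s}$. If
$0=u_{0}<u_{1}<\cdots$ tends to infinity, then for all $t\ge0$ and $j\ge0$,
\begin{equation}\label{eq:series}
\e^{\alpha t}\big(W^{g}_{\infty}-W^{g}_{t+u_{j}}\big)
=\sum_{k>j}D_{t+u_{k-1},\,t+u_{k}}(\e^{-\alpha u_{k}}g)
\quad\mbox{in }L^{2}(\pp_{\mu}).
\end{equation}
\end{lemma}

\begin{proof}
We have $U_{t}g=\e^{\alpha t}g$ and
$W^{g}_{t}=\e^{-\alpha t}\langle g,\oX_{t}\rangle$. Hence
$W^{g}_{t}-W^{g}_{s}=\e^{-\alpha t}D_{s,t}(g)$, and $W^{g}$ is a martingale. By
\eqref{eq:D} with $u$ changed to $t-u$, the second moment of this difference is the
integral in \eqref{eq:tail} taken over $[s,t]$. Its integrand is at most
$c\e^{-2\alpha u}$ by Lemma \ref{lem:gap}, and equals
$\varrho_{g}^{2}\e^{-2\alpha u}$ when $\mu=\tphi$. Letting $t\to+\infty$ gives the
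assertions on second moments. The series in \eqref{eq:series} telescopes.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:lln}:} Write
\begin{equation}\label{eq:split}
\e^{\lambda t/2}\mathcal{E}_{t}(f)=\langle\hf,\oX_{t}\rangle
+\langle f,\tphi\rangle\,\e^{\lambda t/2}\big(W^{\varphi}_{t}-\Wi\big).
\end{equation}
Lemma \ref{lem:gap} gives $\|U_{u}\hf\,\|\le c\|f\|\e^{(\lambda/2-\kappa)u}$. By
\eqref{eq:L2}, the first term has second moment at most
$c\|f\|^{2}\e^{(\lambda-2\kappa)t}$. By \eqref{eq:tail}, the second has second
moment at most $c\|f\|^{2}$. This proves the bound. Along a lattice the bound is
summable, which gives the almost sure convergence.\qed

\subsection{Normal approximation for sums of increments}

By \eqref{eq:canonical}, $X_{h}$ has under $\pp_{\mu}$ the Laplace functional, and
hence the law, of $\int\mu(\ud x)\Lambda_{h}(x,\cdot)$ plus the sum of the points
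of a Poisson process on $\mfo$ with intensity $\int\mu(\ud x)L_{h}(x,\cdot)$.
Campbell's formulas for the mean, variance and characteristic function of a Poisson
sum \cite[Section 3.2]{King} therefore give, for $f\in\Bb$,
\begin{align}
\Var_{\mu}[\langle f,X_{h}\rangle]
&=\int_{E}\mu(\ud x)\int_{\mfo}\langle f,\nu\rangle^{2}L_{h}(x,\ud\nu),
\label{eq:Lvar}\\
\pp_{\mu}\big[\e^{i\langle f,X_{h}\rangle-i\langle T_{h}f,\mu\rangle}\big]
&=\exp\Big\{-\int_{E}\mu(\ud x)\int_{\mfo}\chi(\langle f,\nu\rangle)
L_{h}(x,\ud\nu)\Big\},\label{eq:LK}
\end{align}
where $\chi(y):=1-\e^{iy}+iy$. By \eqref{eq:Lvar} and \eqref{eq:var},
$\int\langle1,\nu\rangle^{2}L_{h}(x,\ud\nu)$ is bounded in $x$ for each $h$. We
shall use the elementary bounds
\begin{equation}\label{eq:chi}
\mathrm{Re}\,\chi(y)\ge0,\qquad|\chi(y)|\le y^{2}/2,\qquad
|\chi(y)-y^{2}/2|\le y^{2}(1\wedge|y|),\qquad y\in\R.
\end{equation}

Fix $K<+\infty$ and a finite set $F\subset(0,+\infty)$. An \emph{admissible sum
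starting at $t_{0}\ge0$} is a series
\[
Z=\sum_{k\ge1}D_{t_{k-1},t_{k}}(f_{k})
\quad\mbox{with}\quad t_{k}-t_{k-1}\in F,\quad f_{k}\in\Bb,\quad
\sum_{k\ge1}\|f_{k}\|^{2}\le K^{2}.
\]
Its terms are orthogonal, and by \eqref{eq:D} the $k$th has second moment at most
$c\|f_{k}\|^{2}$. So it converges in $L^{2}(\pp_{\mu})$ and in
$L^{2}(\pp_{\tphi})$. We put $v(Z):=\pp_{\tphi}[Z^{2}]$.

\begin{proposition}\label{prop:key}
There is a function $\omega$, depending only on the process, $\mu$, $K$ and $F$,
such that $\omega(t)\to0$ as $t\to+\infty$ and every admissible sum $Z$ starting at
$t_{0}$ satisfies
\begin{equation}\label{eq:key}
\Big|\pp_{\mu}\big[\e^{iZ}\big]-\pp_{\mu}\big[\e^{-v(Z)\Wi/2}\big]\Big|
\le\omega(t_{0}).
\end{equation}
Consequently, if $(Z_{t})$ are admissible sums with the same $K$ and $F$, whose
starting times tend to infinity, and if $v(Z_{t})\to\sigma^{2}$, then
$Z_{t}\dto\sigma\sqrt{\Wi}\,N$ under $\pp_{\mu}$.
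\end{proposition}

\begin{proof}
Constants in this proof may depend on $F$, but not on $Z$ or $k$. Let
\[
\xi_{k}:=D_{t_{k-1},t_{k}}(f_{k}),\qquad v_{k}:=\pp_{\tphi}[\xi_{k}^{2}],\qquad
\gamma_{k}:=\exp\{-v_{k}W^{\varphi}_{t_{0}}/2\}.
\]
Then $v_{k}\le c\|f_{k}\|^{2}$ and $\sum_{k}v_{k}=v(Z)$. Let
$\widetilde{L}_{h}:=\int\tphi(\ud x)L_{h}(x,\cdot)$ and
\[
\ell(t):=\max_{h\in F}\int_{\mfo}\langle1,\nu\rangle^{2}
\big(1\wedge K\e^{-\lambda t/2}\langle1,\nu\rangle\big)\widetilde{L}_{h}(\ud\nu).
\]
By dominated convergence, $\ell(t)\to0$ as $t\to+\infty$.

\smallskip

\noindent{\it Step 1: one increment.} We show that
\begin{equation}\label{eq:one}
\pp_{\mu}\Big[\big|\pp_{\mu}[\e^{i\xi_{k}}\,|\,\F_{t_{k-1}}]-\gamma_{k}\big|\Big]
\le c\|f_{k}\|^{2}\big(\e^{-\kappa t_{0}}+\ell(t_{0})\big).
\end{equation}
Put $s:=t_{k-1}$, $h:=t_{k}-s$ and $f:=\e^{-\lambda t_{k}/2}f_{k}$. Then
$\xi_{k}=\langle f,X_{s+h}\rangle-\langle T_{h}f,X_{s}\rangle$ and
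$\|f\|\le\e^{-\lambda s/2}\|f_{k}\|\le K\e^{-\lambda t_{0}/2}$. By the Markov
property and \eqref{eq:LK},
\[
\pp_{\mu}[\e^{i\xi_{k}}\,|\,\F_{s}]
=\exp\big\{-\e^{-\lambda s}\langle\Psi,X_{s}\rangle\big\},
\qquad\Psi(x):=\e^{\lambda s}\int_{\mfo}\chi(\langle f,\nu\rangle)L_{h}(x,\ud\nu).
\]
By the Markov property, \eqref{eq:Lvar} and the eigenmeasure property of $\tphi$,
\[
v_{k}=\e^{\lambda s}\int_{\mfo}\langle f,\nu\rangle^{2}\widetilde{L}_{h}(\ud\nu).
\]
The three bounds in \eqref{eq:chi} now give
\[
\mathrm{Re}\,\Psi\ge0,\qquad\|\Psi\|\le c\|f_{k}\|^{2},\qquad
\big|\langle\Psi,\tphi\rangle-v_{k}/2\big|\le\|f_{k}\|^{2}\ell(t_{0}).
\]
Since $|\e^{-z}-\e^{-w}|\le|z-w|$ when $z$ and $w$ have nonnegative real parts, the
left side of \eqref{eq:one} is at most the $L^{1}(\pp_{\mu})$ norm of
\[
\e^{-\lambda s}\langle\Psi,X_{s}\rangle-\frac{v_{k}}{2}W^{\varphi}_{t_{0}}
=\mathcal{E}_{s}(\Psi)+\Big(\langle\Psi,\tphi\rangle-\frac{v_{k}}{2}\Big)\Wi
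+\frac{v_{k}}{2}\big(\Wi-W^{\varphi}_{t_{0}}\big).
\]
Apply Theorem \ref{thm:lln} to the real and imaginary parts of $\Psi$ in the first
term, and \eqref{eq:tail} to the last term. As $s\ge t_{0}$ and $\kappa<\lambda/2$,
we obtain \eqref{eq:one}.

\smallskip

\noindent{\it Step 2: summation.} For every $m$,
\[
\e^{i(\xi_{1}+\cdots+\xi_{m})}-\gamma_{1}\cdots\gamma_{m}
=\sum_{k=1}^{m}\e^{i(\xi_{1}+\cdots+\xi_{k-1})}
\big(\e^{i\xi_{k}}-\gamma_{k}\big)\gamma_{k+1}\cdots\gamma_{m}.
\]
Every $\gamma_{j}$ is $\F_{t_{0}}$-measurable and lies in $[0,1]$. So in the $k$th
term, all factors other than $\e^{i\xi_{k}}-\gamma_{k}$ are
$\F_{t_{k-1}}$-measurable and have modulus at most $1$. Condition this term on
$\F_{t_{k-1}}$, use \eqref{eq:one}, sum over $k$ and let $m\to+\infty$. This gives
\[
\Big|\pp_{\mu}\big[\e^{iZ}\big]
-\pp_{\mu}\big[\e^{-v(Z)W^{\varphi}_{t_{0}}/2}\big]\Big|
\le cK^{2}\big(\e^{-\kappa t_{0}}+\ell(t_{0})\big).
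\]
By \eqref{eq:tail}, replacing $W^{\varphi}_{t_{0}}$ by $\Wi$ costs at most
$cK^{2}\e^{-\kappa t_{0}}$. This proves \eqref{eq:key}.

For the last assertion, fix $\theta\in\R$ and apply \eqref{eq:key} to
$\theta Z_{t}$, with $|\theta|K$ in place of $K$. Then
$\pp_{\mu}[\e^{i\theta Z_{t}}]\to\pp_{\mu}[\e^{-\theta^{2}\sigma^{2}\Wi/2}]$, which
is the characteristic function of $\sigma\sqrt{\Wi}\,N$.
\end{proof}

\section{Martingale functional central limit theorem}\label{sec3}

Let $g$ satisfy \eqref{eq:eigen}. We may realize $G$ as
$G_{s}=\e^{\alpha s}B(\e^{-2\alpha s})$, where $B$ is a standard Brownian motion
independent of $\Wi$. Put
\[
M^{t}_{s}:=\e^{-\alpha s}Y^{t}_{s}
=\e^{\alpha t}\big(W^{g}_{t+s}-W^{g}_{\infty}\big).
\]
Theorem \ref{thm:fclt} follows from the next two lemmas.

\begin{lemma}\label{lem:fdd}
As $t\to+\infty$, the finite dimensional distributions of $Y^{t}$ converge to those
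of $\sigma_{g}\sqrt{\Wi}\,G$.
\end{lemma}

\begin{lemma}\label{lem:tight}
If $W^{g}$ has c\`adl\`ag paths, then $(M^{t})$ is tight in
$\mathcal{D}[0,+\infty)$ along every sequence $t\to+\infty$.
\end{lemma}

\noindent\textbf{Proof of Theorem \ref{thm:fclt}:} The first assertion is Lemma
\ref{lem:fdd}. In the c\`adl\`ag case, the two lemmas show that $M^{t}$ converges
in distribution in $\mathcal{D}[0,+\infty)$ to
$(\sigma_{g}\sqrt{\Wi}\,\e^{-\alpha s}G_{s})_{s\ge0}$. Multiplication by the
continuous function $\e^{\alpha s}$ is a continuous map on
$\mathcal{D}[0,+\infty)$, so the second assertion follows.\qed

\subsection{Proof of Lemma \ref{lem:fdd}}

Fix $s_{1},\dots,s_{m}\ge0$ and $\theta_{1},\dots,\theta_{m}\in\R$. Choose a
sequence $0=u_{0}<u_{1}<\cdots$ that contains every $s_{j}$ and has
$u_{k}-u_{k-1}=1$ for large $k$. By \eqref{eq:series},
\[
Z_{t}:=\sum_{j=1}^{m}\theta_{j}Y^{t}_{s_{j}}
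=\sum_{k\ge1}D_{t+u_{k-1},\,t+u_{k}}\big(\beta_{k}\e^{-\alpha u_{k}}g\big),
\qquad\beta_{k}:=-\sum_{j:\,s_{j}<u_{k}}\theta_{j}\e^{\alpha s_{j}}.
\]
The $\beta_{k}$ are bounded, so $Z_{t}$ is an admissible sum starting at $t$, with
$K$ and $F$ independent of $t$. By Lemma \ref{lem:mart} and the orthogonality of
martingale increments,
\[
\pp_{\tphi}\big[Y^{t}_{s}Y^{t}_{s'}\big]
=\e^{\alpha(2t+s+s')}\sigma_{g}^{2}\e^{-2\alpha(t+s\vee s')}
=\sigma_{g}^{2}\e^{-\alpha|s-s'|}.
\]
Thus $v(Z_{t})=\sigma_{g}^{2}\Var[\sum_{j}\theta_{j}G_{s_{j}}]$ for every $t$.
Proposition \ref{prop:key} gives
$Z_{t}\dto\sigma_{g}\sqrt{\Wi}\sum_{j}\theta_{j}G_{s_{j}}$, and the Cram\'er--Wold
device completes the proof.\qed

\subsection{Proof of Lemma \ref{lem:tight}}

The variables $M^{t}_{0}$ are tight by Lemma \ref{lem:fdd}. It is therefore enough
to show that for all $A,\eta>0$,
\begin{equation}\label{eq:modulus}
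\lim_{\delta\downarrow0}\limsup_{t\to+\infty}\pp_{\mu}
\Big(\sup_{s,s'\le A,\ |s-s'|\le\delta}|M^{t}_{s}-M^{t}_{s'}|>6\eta\Big)=0.
\end{equation}
Indeed, these two properties imply that $\sup_{s\le A}|M^{t}_{s}|$ is tight, and
this together with \eqref{eq:modulus} is the criterion in
\cite[Proposition VI.3.26]{JS}.

Fix $s\ge0$ and $\delta>0$. The process $m^{t}_{u}:=M^{t}_{s+u}-M^{t}_{s}$,
$u\ge0$, is a c\`adl\`ag martingale. Doob's inequality for the submartingale
$(|m^{t}_{u}|-\eta)^{+}$ gives
\[
\pp_{\mu}\Big(\sup_{u\le\delta}|m^{t}_{u}|>2\eta\Big)
\le\eta^{-1}\pp_{\mu}\big[(|m^{t}_{\delta}|-\eta)^{+}\big].
\]
The variables $m^{t}_{\delta}$ are bounded in $L^{2}(\pp_{\mu})$ by
\eqref{eq:tail}, hence uniformly integrable. By Lemma \ref{lem:fdd} they converge
in distribution to
\[
\zeta:=\sigma_{g}\sqrt{\Wi}\,
\big(B(\e^{-2\alpha(s+\delta)})-B(\e^{-2\alpha s})\big).
\]
Since $(|y|-\eta)^{+}\le y^{4}/\eta^{3}$, it follows that
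\[
\limsup_{t\to+\infty}\pp_{\mu}\Big(\sup_{u\le\delta}|m^{t}_{u}|>2\eta\Big)
\le\frac{\mathrm{E}[\zeta^{4}]}{\eta^{4}}
\le\frac{3\sigma_{g}^{4}(2\alpha\delta)^{2}}{\eta^{4}}\,
\pp_{\mu}\big[(\Wi)^{2}\big].
\]
The event in \eqref{eq:modulus} forces $\sup_{u\le\delta}|m^{t}_{u}|>2\eta$ for
some $s\in\{0,\delta,\dots,\lfloor A/\delta\rfloor\delta\}$. So the upper limit in
\eqref{eq:modulus} is at most $c\eta^{-4}(A/\delta+1)\delta^{2}$, which tends to
$0$ with $\delta$.\qed

\section{Rate of convergence in the law of large numbers}\label{sec4}

We fix $f\in\Bb$, and constants may now depend on it. After a decomposition that
serves both Gaussian cases, we prove the three parts of Theorem \ref{thm:main} in
turn.

\subsection{Decomposition of the error}

For $t\ge4$ let $n:=\lfloor t-\sqrt{t}\rfloor$, so that
$\sqrt{t}\le t-n<\sqrt{t}+1$. By \eqref{eq:split},
\begin{equation}\label{eq:decomp}
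\e^{\lambda t/2}\mathcal{E}_{t}(f)=R_{t}+Z_{t},
\end{equation}
where
\[
R_{t}:=\langle U_{n}\hf,\oX_{t-n}\rangle,\qquad
Z_{t}:=D_{t-n,t}(\hf\,)
+\langle f,\tphi\rangle\,\e^{\lambda t/2}\big(W^{\varphi}_{t}-\Wi\big).
\]
Telescoping the first term of $Z_{t}$ and expanding the second by
\eqref{eq:series}, we get
\[
Z_{t}=\sum_{k\ge1}D_{t-n+k-1,\,t-n+k}(f_{k}),\qquad
f_{k}:=\begin{cases}
U_{n-k}\hf,&k\le n,\\
-\langle f,\tphi\rangle\,\e^{-\lambda(k-n)/2}\varphi,&k>n.
\end{cases}
\]
This sum has gaps in $F=\{1\}$, and its starting time $t-n$ tends to infinity.
Moreover,
\begin{align}
\pp_{\mu}[R_{t}^{2}]
&\le c\Big(\|U_{t}\hf\,\|^{2}+\int_{n}^{t}\|U_{u}\hf\,\|^{2}\,\ud u\Big),
\label{eq:R}\\
\sum_{k\ge1}\|f_{k}\|^{2}&\le c+\sum_{j=0}^{n-1}\|U_{j}\hf\,\|^{2},\label{eq:K}\\
v(Z_{t})&=\int_{0}^{n}\langle\vartheta[U_{u}\hf\,],\tphi\rangle\,\ud u
+\langle f,\tphi\rangle^{2}\sigma_{\varphi}^{2}.\label{eq:v}
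\end{align}
Here \eqref{eq:R} is \eqref{eq:L2} applied to $U_{n}\hf$ at time $t-n$, and
\eqref{eq:K} is immediate. Identity \eqref{eq:v} follows from \eqref{eq:Dstat} and
Lemma \ref{lem:mart}, since the two terms of $Z_{t}$ are orthogonal.

We also note what \eqref{eq:profile} means in this notation. With
$\alpha=\lambda/2-\epsilon\ge0$, it says that
$t^{-r}\e^{-\alpha t}U_{t}\hf\rightrightarrows f^{*}$. It implies that for all
$u\ge0$,
\begin{equation}\label{eq:fstar}
\|U_{u}\hf\,\|\le c(1+u)^{r}\e^{\alpha u},\qquad
U_{u}f^{*}=\e^{\alpha u}f^{*},\qquad\langle f^{*},\tphi\rangle=0.
\end{equation}
The first relation uses \eqref{eq:mean} for bounded $u$. The second holds because
$U_{u}$ is a bounded operator, so that
$U_{u}f^{*}=\lim_{t}t^{-r}\e^{-\alpha t}U_{t+u}\hf=\e^{\alpha u}f^{*}$. The third
holds because $\langle U_{t}\hf,\tphi\rangle=0$ for all $t$.

\subsection{Small branching case}

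\noindent\textbf{Proof of Theorem \ref{thm:main}(i):} Since $\epsilon(f)>\lambda/2$
and $\varphi$ is bounded, there is $\delta>0$ with
$\|U_{u}\hf\,\|\le c\e^{-\delta u}$ for all $u\ge0$. Hence $R_{t}\to0$ in
$L^{2}(\pp_{\mu})$ by \eqref{eq:R}, and the right side of \eqref{eq:K} is bounded
in $t$. As $\vartheta[U_{u}\hf\,]=\e^{-\lambda u}\vartheta[T_{u}\hf\,]$,
\eqref{eq:v} gives $v(Z_{t})\to\rho_{f}^{2}<+\infty$. The claim follows from
\eqref{eq:decomp} and Proposition \ref{prop:key}.\qed

\subsection{Critical branching case}

\noindent\textbf{Proof of Theorem \ref{thm:main}(ii):} Here $\alpha=0$, so
$\|U_{u}\hf\,\|\le c(1+u)^{r}$ by \eqref{eq:fstar}. Put $a_{t}:=t^{r+1/2}$. By
\eqref{eq:R} and \eqref{eq:K},
\[
\pp_{\mu}[R_{t}^{2}]\le ct^{2r+1/2}=o(a_{t}^{2})
\quad\mbox{and}\quad\sum_{k\ge1}\|f_{k}\|^{2}\le ca_{t}^{2}.
\]
So $R_{t}/a_{t}\to0$ in $L^{2}(\pp_{\mu})$, and the sums $Z_{t}/a_{t}$ are
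admissible with a common $K$. Since $u^{-r}U_{u}\hf\rightrightarrows f^{*}$, we
have $u^{-2r}\langle\vartheta[U_{u}\hf\,],\tphi\rangle\to\varrho_{f^{*}}^{2}$. As
$n/t\to1$, \eqref{eq:v} gives $v(Z_{t}/a_{t})\to\varrho_{f^{*}}^{2}/(1+2r)$. The
first limit follows from \eqref{eq:decomp} and Proposition \ref{prop:key}.

By \eqref{eq:fstar}, $f^{*}$ itself satisfies \eqref{eq:profile} with
$\epsilon=\lambda/2$, $r=0$ and limit $f^{*}$, and
$\mathcal{E}_{t}(f^{*})=\e^{-\lambda t}\langle f^{*},X_{t}\rangle$. The second
limit is therefore a special case of the first.\qed

\subsection{Large branching case}

\noindent\textbf{Proof of Theorem \ref{thm:main}(iii):} Here $\alpha>0$, and
$f^{*}$ satisfies \eqref{eq:eigen} by \eqref{eq:fstar}. So $W^{f^{*}}$ is an
$L^{2}(\pp_{\mu})$-bounded martingale by Lemma \ref{lem:mart}, and the last limit
in (iii) is Theorem \ref{thm:fclt} at $s=0$. The variance of $W^{f^{*}}_{\infty}$
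is the integral in \eqref{eq:tail} with $g=f^{*}$ and $s=0$. Its integrand is
nonnegative, and
$\e^{-\lambda u}\langle T_{u}\vartheta[f^{*}],\mu\rangle\to
\varrho_{f^{*}}^{2}\langle\varphi,\mu\rangle$ by Assumption \ref{AS1}. Hence the
variance is positive if $\mu\ne0$ and $\varrho_{f^{*}}^{2}>0$.

It remains to prove the $L^{2}$ convergence. Let $t\ge1$ and
$h_{t}:=t^{-r}\hf-f^{*}$. By \eqref{eq:split},
\[
\frac{\e^{\epsilon t}}{t^{r}}\,\mathcal{E}_{t}(f)-W^{f^{*}}_{t}
=\e^{-\alpha t}\langle h_{t},\oX_{t}\rangle
+\langle f,\tphi\rangle\frac{\e^{\epsilon t}}{t^{r}}
\big(W^{\varphi}_{t}-\Wi\big).
\]
By \eqref{eq:tail}, the last term has second moment at most $c\e^{-2\alpha t}$. For
$0\le u\le t$ put
\[
d_{t}(u):=\e^{-\alpha(t-u)}\|U_{t-u}h_{t}\|
=\big\|t^{-r}\e^{-\alpha(t-u)}U_{t-u}\hf-f^{*}\big\|.
\]
Then $d_{t}(u)\le c$ by \eqref{eq:fstar}, and $d_{t}(u)\to0$ for each fixed $u$ by
\eqref{eq:profile}. By \eqref{eq:L2} and dominated convergence,
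\[
\e^{-2\alpha t}\pp_{\mu}\big[\langle h_{t},\oX_{t}\rangle^{2}\big]
\le c\Big(d_{t}(0)^{2}+\int_{0}^{t}\e^{-2\alpha u}d_{t}(u)^{2}\,\ud u\Big)\to0.
\]
Since $W^{f^{*}}_{t}\to W^{f^{*}}_{\infty}$ in $L^{2}(\pp_{\mu})$, the proof is
complete.\qed

\end{document}
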